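# Simultaneous controllability of infinite quantum ensembles and selective excitation of quantum dots with bounded fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient criteria for the simultaneous controllability of an arbitrary compact family of finite-level quantum systems, with internal Hamiltonians that are always on and fields of arbitrarily small amplitude. Every prescribed evolution can be approximated on all but an arbitrarily small fraction of the ensemble if and only if every pair of members is simultaneously controllable. Uniform approximation is possible if and only if, in addition, one pulse has a propagator with simple spectrum and a continuous eigenbasis. The second condition is automatic for one or two Lipschitz parameters. Applied to quantum dots, the criteria remove the restrictions on the spread and overlap of transition frequencies found in earlier work.

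## 1. Introduction

A control field rarely acts on a single quantum system. A laser spot covers many quantum dots, whose energies and dipole moments are spread over a continuum. A pulse meant for one imperfectly characterized dot must likewise work for a continuum of Hamiltonians. It is therefore important to know which evolutions a common field can impose on such an ensemble.

For finitely many non-interacting systems the answer is known. Schirmer, Pullen and Solomon [1], extending [2], gave a necessary and sufficient condition on the dimension of the dynamical Lie algebra, and this was later reduced to a test on pairs [3, 4]. For infinite ensembles there are results on two-level systems [5–7], on population transfer [8], on driftless systems or unrestricted fields [9–11], and on small deviations from a nominal system [12]. To our knowledge, no general criterion covers an internal Hamiltonian together with bounded fields.

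The difficulty is that the internal evolution runs only forward in time. A finite ensemble returns arbitrarily close to its starting point if we wait, so that backward evolution, and with it every Lie bracket, is available. A continuum dephases instead. Can weak fields always undo this dephasing? Does the finite criterion survive?

We first recall the finite case (Sec. 2) and define controllability for infinite ensembles (Sec. 3). We then state the criteria and compare them with earlier results (Sec. 4), and apply them to quantum dots (Sec. 5). The proofs are in the appendices.

## 2. Controllability of Finite Ensembles

We label the members of the ensemble by the points $x$ of a compact metric space $K$. Member $x$ has the Hamiltonian ($\hbar=1$)

$$H_{\mathbf f}(x)=H_0(x)+\sum_{m=1}^M f_m H_m(x), \tag{1}$$

where the $H_m(x)$ are Hermitian $N\times N$ matrices, continuous in $x$. We take them traceless, since traces only contribute global phases. The dimension may vary: $K$ is a finite disjoint union of compact pieces, on each of which $N\ge2$ is constant, and all formulas are read piece by piece.

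The fields take values in a set $F\subset\mathbb R^M$ that lies in no affine hyperplane. For $M=1$, two values suffice, such as "off" and an arbitrarily weak "on". A *pulse* is an $F$-valued step function on a finite time interval. Its *propagator* is the map

$$U(x)=e^{t_kA_{\mathbf f_k}(x)}\cdots e^{t_1A_{\mathbf f_1}(x)}\in SU(N),\qquad A_{\mathbf f}=-iH_{\mathbf f},\quad t_j>0,\quad \mathbf f_j\in F. \tag{2}$$

Two members $x,y$ of equal dimension are *equivalent* if there is a unitary $T$ such that either $H_m(y)=TH_m(x)T^\dagger$ for all $m$, or $H_m(y)=-T\overline{H_m(x)}T^\dagger$ for all $m$. The basic condition is the following.

> **(P)** For each $x$ the matrices $iH_0(x),\dots,iH_M(x)$ generate $\mathrm{su}(N)$, and no two distinct members are equivalent.

The known results [1–4, 13] can be stated in these terms.

**Theorem 1 (Finite Ensembles).** *For finite $K$ the following are equivalent:*

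- *every element of $\prod_x SU(N_x)$ is a propagator;*
- *the matrices $\bigoplus_x iH_m(x)$ generate a Lie algebra of dimension $\sum_x(N_x^2-1)$;*
- *condition (P) holds.*

The second statement is the criterion of [1] with the traces removed. For general $K$, condition (P) thus says that every subensemble of at most two members is simultaneously controllable.

## 3. Notions of Controllability for Infinite Ensembles

Exact control of a continuum cannot be expected [6], so we ask for approximation in the operator norm. There is also a topological restriction. Truncating a pulse deforms its propagator continuously to the constant map $I$, and uniformly close maps are homotopic. Only targets homotopic to $I$ can therefore be approximated uniformly. If $K$ is contractible, every continuous target qualifies.

We call the ensemble *uniformly controllable* if, for every continuous $V:K\to SU(N)$ homotopic to $I$ and every $\epsilon>0$, some pulse achieves

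$$\max_{x\in K}\|U(x)-V(x)\|<\epsilon .$$

Such a pulse takes any family of mixed states $\rho(x)$ to within $2\epsilon$ of $V(x)\rho(x)V(x)^\dagger$ in trace norm.

For a large sample it is often enough to control nearly all members. We call the ensemble *controllable in measure* if, for every Borel probability measure $\mu$ on $K$, every Borel map $V:K\to SU(N)$ and every $\epsilon>0$, some pulse achieves

$$\mu\{x:\|U(x)-V(x)\|\ge\epsilon\}<\epsilon .$$

Equivalently, the propagators approximate every target in $L^p(\mu)$ for $1\le p<\infty$.

Finally, the ensemble is *controllable by random pulses* if, for every continuous $V$ and every $\epsilon>0$, there are finitely many propagators $U_i$ and probabilities $p_i$ with

$$\max_{x\in K}\sum_ip_i\|U_i(x)-V(x)\|<\epsilon .$$

Neither of the last two notions restricts the homotopy class of $V$.

## 4. Criteria for Simultaneous Controllability

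We call a continuous map $g:K\to SU(N)$ *split* if $g=E\Lambda E^\dagger$, where $E(x)$ is unitary and continuous in $x$, and $\Lambda(x)$ is diagonal with distinct entries for every $x$. We call $E$ a *frame* of $g$.

> **(S)** At least one pulse has a split propagator.

**Theorem 2 (Uniform Controllability).** *The ensemble (1) is uniformly controllable if and only if (P) and (S) hold.*

For the other two notions the finite criterion carries over with no further hypothesis.

**Theorem 3 (Pairwise Criterion).** *For every ensemble (1), controllability in measure, controllability by random pulses and condition (P) are equivalent.*

In many cases (P) also decides uniform controllability.

**Theorem 4 (Automatic Splitting).** *Condition (P) alone is necessary and sufficient for uniform controllability in each of the following cases:*

- *(a) for some $\mathbf f$ in the convex hull of $F$, the matrix $H_{\mathbf f}(x)$ has simple spectrum for all $x$ and a continuous eigenbasis;*
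- *(b) $K$ is a compact subset of $\mathbb R$ or $\mathbb R^2$, and the $H_m$ are Lipschitz;*
- *(c) $K$ is countable.*

Case (a) allows any number of parameters, and the continuous eigenbasis always exists if $K$ is contractible. Case (b) makes no assumption about the spectra. Case (c) contains the criterion of [1], since approximate and exact controllability coincide for finite $K$.

The closest earlier results with bounded fields are the following. Li and Khaneja [5] proved uniform controllability for two-level ensembles with two controls. Robin, Augier, Boscain and Sigalotti [7] proved it with one control, provided the largest transition frequency is less than three times the smallest. Liang, Boscain and Sigalotti [8] obtained population transfer between two eigenstates of an $N$-level ensemble, provided the frequency range of that transition meets the range of no other. For discrete gates, Z. Chen [12] characterized the uniformly approximable targets when the control gates deviate sufficiently little from a fixed universal set. Theorems 2–4 give arbitrary unitary targets in every dimension, and they require neither a small spread of parameters nor separated frequencies. Unlike [7, 8, 12], however, they give no bound on the length of the pulse.

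As in [5, 7], the proof first reverses the internal evolution and then uses Lie brackets. The reversal relies on a known effect: sweeping the phase of one basis state between repetitions of a unitary permutes its eigenvectors cyclically. This is the anholonomy of Tanaka and Miyamoto [14], and such a sweep is used in [12] to invert an unknown gate. That construction, like the earlier refocusing scheme [15], needs control rotations that are exact or nearly so on the whole ensemble. Here the existence of such rotations is part of what must be proved.

Two further steps close this gap. First, long weak pulses produce the required phases up to an uncontrolled diagonal factor, which stays the same throughout the sweep. Second, one fixed pulse prevents eigenvalue crossings whatever that factor is.

## 5. Controllability of Inhomogeneous Ensembles of Quantum Dots

Consider first any controllable system with a single field, and let its energy scale and coupling strength vary:

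$$H_f(\omega,d)=\omega H_0+f\,d\,H_1,\qquad(\omega,d)\in K\subset(0,\infty)^2 .$$

Equivalence preserves the traces of $(\omega H_0)^2$ and $(dH_1)^2$, so (P) holds. By Theorem 4(b), the ensemble is uniformly controllable for every compact $K$, even if $H_0$ has degenerate levels or transitions.

For two-level dots, with $H_0=\sigma_z$ and $H_1=\sigma_x$, this removes the frequency restriction of [7]. We can also allow both signs of the parameters, which are changed by conjugation with Pauli matrices. An ensemble of two-level dots with compact $K\subset\mathbb R^2$ is then uniformly controllable exactly if $\omega d\neq0$ on $K$ and $(\omega,d)\mapsto(|\omega|,|d|)$ is injective on $K$. This is the condition found in [1] for finitely many dots.

Next take the $\Lambda$ dots of [1], driven by two polarizations with $F=[-a,a]^2$, $a>0$. Up to a trace,

$$H_0=\omega|3\rangle\langle3|,\qquad H_1=d^+\big(|1\rangle\langle3|+|3\rangle\langle1|\big),\qquad H_2=d^-\big(|2\rangle\langle3|+|3\rangle\langle2|\big).$$

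Let $(\omega,d^+,d^-)$ range over any compact subset of $(0,\infty)^3$. Brackets with $H_0$ give $\mathrm{su}(2)$ on each transition, and hence $\mathrm{su}(3)$. The numbers $\operatorname{Tr}H_m^2$ distinguish the dots, so (P) holds. For $\mathbf f=(a,0)$ the eigenvalues are $0$ and

$$\lambda_\pm=\tfrac12\Big(\omega\pm\sqrt{\omega^2+4(ad^+)^2}\Big).$$

They are distinct, with continuous eigenvectors $|2\rangle$ and $ad^+|1\rangle+\lambda_\pm|3\rangle$. Theorem 4(a) gives uniform controllability.

For an example with many parameters, take anharmonic ladders with $N\ge3$ levels and a single field, with $0\in F$. Let $H_0$ be diagonal with successive gaps $\omega_1>\dots>\omega_{N-1}>0$, and let

$$H_1=\sum_{j=1}^{N-1}d_j\big(|j\rangle\langle j+1|+|j+1\rangle\langle j|\big),\qquad d_j>0 .$$

All $2N-2$ parameters may vary over any compact set subject to these inequalities. The double commutator with $H_0$ multiplies the $j$th term of $H_1$ by $\omega_j^2$. These numbers are distinct, so each transition can be isolated and each dot generates $\mathrm{su}(N)$.

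An equivalence of the first kind forces equal gaps, a diagonal $T$, and hence equal couplings. An equivalence of the second kind reverses the order of the gaps, which is excluded. Theorem 4(a) with $f=0$ again gives uniform controllability. The ranges of different transition frequencies may overlap across the ensemble, a situation not covered by [8].

In all these examples we obtain selective excitation. Let $K_0,K_1\subset K$ be disjoint closed sets, and choose a continuous real function $\chi$ equal to $0$ on $K_0$ and $1$ on $K_1$. If $|\mathrm g\rangle$ and $|\mathrm e\rangle$ are a ground and an excited state, the target

$$V(x)=\exp\Big[\tfrac{\pi}{2}\chi(x)\big(|\mathrm e\rangle\langle \mathrm g|-|\mathrm g\rangle\langle \mathrm e|\big)\Big]$$

is homotopic to $I$. A single weak pulse therefore excites every dot in $K_1$ and returns every dot in $K_0$ to its initial state, coherences included, to any prescribed accuracy.

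## 6. Conclusion

We have extended the criterion for simultaneous controllability from finite to arbitrary compact ensembles, with internal Hamiltonians and bounded fields. Controllability of pairs is necessary and sufficient for control in measure and by random pulses. Uniform control by a single pulse requires in addition exactly one split propagator. We do not know whether (P) implies (S) for every $K$. Useful bounds on the pulse length also remain to be found.

## Appendix A. Proof of Theorem 2

Let $\mathfrak g=C(K,\mathrm{su}(N))$, and let $\mathcal R$ be the uniform closure of the set of propagators. It is a closed semigroup containing $I$. Norms of functions on $K$ are supremum norms, and all $O(\cdot)$ terms are uniform in $x$.

We use two standard perturbation facts. Let $g$ be split, with frame $E$ and eigenvalues $\lambda_j$. Its eigenvalue gaps are bounded below, since $K$ is compact.

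- **(F1)** Every continuous $g':K\to SU(N)$ close enough to $g$ is split, with a frame $E'=E+O(\|g'-g\|)$. To obtain $E'$, apply the spectral projections of $g'$ to the columns of $E$ and normalize.
- **(F2)** If $g'=g(I+\sigma Y+O(\sigma^2))$, its eigenvalues are $\lambda_j\exp\big(\sigma(E^\dagger YE)_{jj}+O(\sigma^2)\big)$.

### A.1. Necessity

Suppose the ensemble is uniformly controllable. Approximating a constant target with simple spectrum gives (S), by (F1).

Targets $e^Y$ with $Y\in\mathfrak g$ take arbitrary values at any two points. Hence the values $U(x)$ are dense in $SU(N)$, and for $x\ne y$ the pairs $(U(x),U(y))$ are dense in the product of the two groups.

The Lie algebra generated at $x$ is invariant under conjugation by every $U(x)$. It is therefore a nonzero ideal of $\mathrm{su}(N)$, and so equals $\mathrm{su}(N)$. If $x$ and $y$ were equivalent, we would have $U(y)=TU(x)T^\dagger$ for every pulse, or $U(y)=T\overline{U(x)}T^\dagger$ for every pulse. Either contradicts density. This proves (P).

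### A.2. Four lemmas

The first lemma is a Lie-algebraic form of the noncommutative Stone–Weierstrass argument [16]. Related density statements underlie [5, 9–12].

**Lemma 1.** *Under (P), the closed real Lie algebra $\mathfrak l$ generated by the $A_{\mathbf f}$, $\mathbf f\in F$, equals $\mathfrak g$.*

*Proof.* The $A_{\mathbf f}$ span the same space as the $iH_m$, so $\mathfrak l$ takes all values in $\mathrm{su}(N)$ at each point. For $x\neq y$, the set $\{X(y):X\in\mathfrak l,\ X(x)=0\}$ is therefore an ideal. If it were zero, $X(x)\mapsto X(y)$ would be a surjective homomorphism of simple Lie algebras, hence an isomorphism. Every automorphism of $\mathrm{su}(N)$ has the form $X\mapsto TXT^\dagger$ or $X\mapsto T\overline XT^\dagger$, so $x$ and $y$ would be equivalent. Thus there are $X_i\in\mathfrak l$ that vanish at $x$ and form an orthonormal basis at $y$.

Let $\mathcal B$ be the set of continuous fields $b(\cdot)$ of real linear operators on $\mathrm{su}(N)$ such that $b\,\mathfrak l\subset\mathfrak l$. It is a closed unital algebra containing $\operatorname{ad}X$ for $X\in\mathfrak l$. By polynomial approximation, it contains all continuous functions of its symmetric elements. Call a symmetric $b\in\mathcal B$ with $0\le b\le1$ a *cutoff*.

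The field $-\sum_i(\operatorname{ad}X_i)^2$ is nonnegative, zero at $x$ and positive definite at $y$. A suitable function of it is a cutoff equal to $0$ near $x$ and to $1$ near $y$.

Now let $C,C'$ be disjoint closed sets and fix $x\in C$. Add finitely many of these cutoffs, chosen so that at each point of $C'$ one of them equals $1$, and apply the function $\min(\cdot,1)$. This gives a cutoff $b_x$ equal to $0$ near $x$ and to $1$ on $C'$. The same operation on finitely many of the fields $1-b_x$ gives a cutoff equal to $1$ on $C$ and $0$ on $C'$.

For continuous $\chi:K\to[0,1]$, choose cutoffs $b_k$ equal to $1$ on $\{\chi\ge k/n\}$ and $0$ on $\{\chi\le(k-1)/n\}$. Then

$$\Big\|\frac1n\sum_{k=1}^nb_k-\chi\cdot1\Big\|\le\frac1n .$$

Hence $\mathfrak l$ is invariant under multiplication by continuous real functions. Since it is closed and takes all values at each point, a partition of unity shows that $\mathfrak l=\mathfrak g$. ∎

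Although durations must be positive, they can be changed in either direction. A *variation* is a family $h(s)$ of propagators (2) with durations $t_j+sv_j$, where $t_j>0$, $v_j\in\mathbb R$ and $|s|$ is small. It is analytic in $s$, and

$$h(s)=h(0)\big(I+sY_h+O(s^2)\big),\qquad Y_h\in\mathfrak g .$$

We call $Y_h$ its *direction*.

**Lemma 2.** *Under (P), for every $Y\in\mathfrak g$ and $\delta>0$ there is a variation with $\|h(0)-I\|<\delta$ and $\|Y_h-Y\|<\delta$.*

*Proof.* Let $\mathcal T$ be the closed set of all $Y$ for which this holds for every $\delta$. Rescaling $s$ rescales $Y_h$, and

$$Y_{hk}=k(0)^\dagger Y_h\,k(0)+Y_k .$$

Hence $\mathcal T$ is a real vector space. It contains $A=A_{\mathbf f}$ for $\mathbf f\in F$, as we see by taking $h(s)=e^{(t+s)A}$ with small $t$.

Let $Y\in\mathcal T$ and fix $t>0$. Choose variations $h$ and $k$ for $Y/t$ and $-Y/t$. As their tolerances tend to zero, the value of $h(s)e^{tA}k(s)$ at $s=0$ tends to $e^{tA}$, and its direction tends to $(e^{-tA}Ye^{tA}-Y)/t$. Letting $t\to0$ afterwards gives $[Y,A]\in\mathcal T$. Thus $\mathcal T$ contains all iterated brackets of the $A_{\mathbf f}$, and Lemma 1 applies. ∎

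The next lemma provides a small rotation that prevents all crossings. Define $J\in\mathrm{su}(N)$ by $J_{jk}=\operatorname{sgn}(j-k)$.

**Lemma 3.** *Let $Q$ be unitary, with $\|Q-I-\tau J\|<\tau/(2N)$ for some $\tau>0$. Then $DQ$ has simple spectrum for every diagonal unitary $D$.*

*Proof.* Otherwise some eigenspace of $DQ$ has dimension at least two, and contains a unit vector $v$ with $\sum_kv_k=0$. Then $Qv=D'v$ for a diagonal unitary $D'$. With $z_j=(1-D'_{jj})/\tau$ this reads

$$z_jv_j+(Jv)_j=r_j,\qquad \operatorname{Re}z_j\ge0,\qquad\|r\|<\frac1{2N}.$$

Put $w_j=\sum_{k\le j}v_k-\sum_{k>j}v_k$ for $0\le j\le N$. Then $w_0=0$, $v_j=(w_j-w_{j-1})/2$ and $(Jv)_j=(w_j+w_{j-1})/2$. Therefore

$$(z_j+1)w_j=(z_j-1)w_{j-1}+2r_j .$$

Since $|z_j-1|\le|z_j+1|$ and $|z_j+1|\ge1$, we get $|w_j|\le|w_{j-1}|+2|r_j|$. Hence $|w_j|\le2\sqrt N\|r\|<1/\sqrt N$ for all $j$. It follows that $|v_j|<1/\sqrt N$ for all $j$, contradicting $\|v\|=1$. ∎

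The last lemma is the phase sweep. It is not new: the permutation of eigenvectors is that of [14], and [12] gives a sharper error bound. For completeness we prove the form we need, by the discrete adiabatic method [17]. Let

$$Z=\frac{2\pi i}{N}\operatorname{diag}(1,\dots,1,1-N),\qquad\text{so that}\qquad e^Z=e^{2\pi i/N}I .$$

**Lemma 4.** *Let $\mathcal Q\subset SU(N)$ be compact, and suppose $G(s)=e^{sZ}G$ has simple spectrum for all $G\in\mathcal Q$ and $s\in[0,1]$. Then*

$$W_n(G)=G(1)\,G(\tfrac{n-1}n)\cdots G(\tfrac1n)$$

*satisfies $W_n(G)^{2N}=I+O(1/n)$, uniformly on $\mathcal Q$.*

*Proof.* List all real eigenphases of $G(s)$ in increasing order as continuous functions $\theta_j(s)$, $j\in\mathbb Z$, so that $\theta_{j+N}=\theta_j+2\pi$. Let $\Pi_j(s)=\Pi_{j+N}(s)$ be the eigenprojections. The sum $\theta_1+\dots+\theta_N$ lies in $2\pi\mathbb Z$, so it is constant.

Since $G(1)=e^{2\pi i/N}G(0)$, there is an integer $r$ with $\theta_j(1)=\theta_{j+r}(0)+2\pi/N$ for all $j$. Summing over $j=1,\dots,N$ gives $r=-1$. Thus

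$$\Pi_j(1)=\Pi_{j-1}(0). \tag{3}$$

Fix $j$ and write $\Pi=\Pi_j$. Differentiating $\Pi^2=\Pi$ shows that $\Pi_a\Pi'\Pi_a=0$ for every $a$. Consequently

$$B=\sum_{\substack{a,b=1\\a\ne b}}^N\frac{\Pi_a\Pi'\Pi_b}{e^{i(\theta_b-\theta_a)}-1}$$

satisfies $G(s)^\dagger B(s)G(s)=B(s)+\Pi'(s)$. The gaps are bounded below by compactness, so $B$, $B'$ and $\Pi''$ are uniformly bounded. For $X=\Pi-B/n$ we obtain

$$G(s)^\dagger X(s)G(s)=X(s)-\Pi'(s)/n=X(s-1/n)+O(n^{-2}).$$

Iterating $n$ times gives $W_n^\dagger\Pi_j(1)W_n=\Pi_j(0)+O(1/n)$.

By (3), $W_n$ is therefore within $O(1/n)$ of the weighted cyclic shift $W'=\sum_{j=1}^N\Pi_{j-1}(0)W_n\Pi_j(0)$. Any weighted cyclic shift satisfies $W'^N=(-1)^{N-1}(\det W')I$. Since $\det W'=1+O(1/n)$, the claim follows. ∎

### A.3. Sufficiency

Assume (P) and (S). Choose affinely independent $\mathbf f^0,\dots,\mathbf f^M\in F$ and put $A_a=A_{\mathbf f^a}$. By (F1), a split propagator remains split when multiplied by $\prod_ae^{tA_a}$ with small $t>0$. Let $g_0$ be the resulting propagator and $E_0$ a frame of it.

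**Step 1: a pulse that prevents crossings.** Apply Lemma 2 to $E_0JE_0^\dagger$ to obtain a variation $h$. If the tolerance is small enough, (F1) shows that $g=g_0h(0)$ is split, say $g=E\Lambda E^\dagger$, with

$$\|E^\dagger Y_hE-J\|<\frac1{4N}.$$

For small $\tau>0$, the matrix

$$Q=E^\dagger h(0)^\dagger h(\tau)E=I+\tau E^\dagger Y_hE+O(\tau^2)$$

then satisfies the hypothesis of Lemma 3 at every $x$. Fix such a $\tau$ and put $q=g_0h(\tau)$, so that $E^\dagger qE=\Lambda Q$. By Lemma 3, the compact set

$$\mathcal Q=\{DQ(x):x\in K,\ D\in SU(N)\text{ diagonal}\}$$

satisfies the hypothesis of Lemma 4. From now on $g$, $E$, $q$ and $\mathcal Q$ are fixed.

**Step 2: phases up to a common diagonal factor.** We claim that for every $\eta>0$ there are a diagonal map $D:K\to SU(N)$, independent of $s$, and propagators $u_s$ such that

$$\|E^\dagger u_sE-De^{sZ}\|<\eta,\qquad 0\le s\le1. \tag{4}$$

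Apply Lemma 2 to $EZE^\dagger$ to obtain a variation $k$. If the tolerance is small enough, $gk(0)=\tilde E\tilde\Lambda\tilde E^\dagger$ is split, with

$$\|\tilde E-E\|<\eta/4,\qquad\|\tilde E^\dagger Y_k\tilde E-Z\|<\eta/4 .$$

The diagonal part $Z'$ of $\tilde E^\dagger Y_k\tilde E$ is skew-Hermitian and also lies within $\eta/4$ of $Z$.

Keeping $k$ fixed, put $u_s=\big(g\,k(s/\ell)\big)^\ell$ for a large integer $\ell$. By (F1) and (F2), the map $g\,k(s/\ell)$ has a frame $\tilde E+O(1/\ell)$ and diagonal form $\tilde\Lambda\exp\big(sZ'/\ell+O(\ell^{-2})\big)$. Taking the $\ell$th power leaves the frame unchanged, so

$$u_s=\tilde E\,\tilde\Lambda^\ell e^{sZ'}\tilde E^\dagger+O(1/\ell),$$

uniformly in $s$. With $D=\tilde\Lambda^\ell$, the left side of (4) is at most $3\eta/4+O(1/\ell)$. This proves the claim.

**Step 3: reversing the evolution.** Consider the propagator

$$W=(u_1q)(u_{(n-1)/n}\,q)\cdots(u_{1/n}\,q).$$

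By (4), $E^\dagger WE$ is within $n\eta$ of $W_n(D\Lambda Q)$, and $D\Lambda Q$ takes its values in $\mathcal Q$. Let $p$ be a common multiple of the numbers $2N$ that occur. Lemma 4 gives

$$\|W^p-I\|\le C/n+pn\eta .$$

The constant $C$ depends only on $\mathcal Q$ and $p$. In particular, it does not depend on $D$ or $\eta$. Choosing first $n$ large and then $\eta$ small makes the right side arbitrarily small. Since $W^p=Rq$ for a propagator $R$, we conclude that $q^{-1}\in\mathcal R$.

By the choice of $g_0$, for each $a$ we can write $q=q_1e^{tA_a}q_2$ with $q_1,q_2\in\mathcal R$. Hence

$$e^{-tA_a}=q_2\,q^{-1}q_1\in\mathcal R .$$

Combining powers of this element with forward evolution gives $e^{\sigma A_a}\in\mathcal R$ for every real $\sigma$.

**Step 4: reaching the target.** The Trotter and commutator product formulas hold in any Banach algebra. They show that

$$\{Y\in\mathfrak g:e^{\sigma Y}\in\mathcal R\text{ for all }\sigma\in\mathbb R\}$$

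is a closed Lie subalgebra. It contains the $A_a$, whose span contains every $A_{\mathbf f}$, so it equals $\mathfrak g$ by Lemma 1.

If $V$ is homotopic to $I$, subdividing the homotopy writes $V$ as a finite product of maps uniformly close to $I$. The principal logarithm of each factor lies in $\mathfrak g$, because its trace is small and belongs to $2\pi i\mathbb Z$. Hence $V\in\mathcal R$. ∎

## Appendix B. Proof of Theorems 3 and 4

### B.1. Generic pulses

Assume (P). On each piece of $K$ take a basis of $\mathrm{su}(N)$, viewed as constant functions and extended by zero. This gives $Y_1,\dots,Y_r\in\mathfrak g$. Choose variations $h_i$ for them by Lemma 2, with a small tolerance, and put

$$h(\mathbf s)=h_1(s_1)\cdots h_r(s_r).$$

On a small cube $\Omega$ about $\mathbf s=0$, the derivatives $h^\dagger\partial_ih$ are uniformly close to the $Y_i$, and the second derivatives are uniformly bounded. Apply the inverse function theorem to the $N^2-1$ coordinates belonging to the piece containing $x$, and Fubini's theorem to the others. After shrinking $\Omega$ independently of $x$, we obtain

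$$\operatorname{Leb}\{\mathbf s\in\Omega:h(\mathbf s,x)\in B\}\le C\operatorname{vol}(B) \tag{5}$$

for every $x$ and every Borel set $B\subset SU(N)$, where vol is Haar measure.

Let $\Sigma\subset SU(N)$ be the set of matrices with a repeated eigenvalue. It is the image of

$$(u,\lambda)\mapsto u\operatorname{diag}(\lambda_1,\lambda_1,\lambda_3,\dots,\lambda_N)u^\dagger,$$

where $u\in U(N)/(U(2)\times U(1)^{N-2})$, $|\lambda_j|=1$ and $\lambda_1^2\lambda_3\cdots\lambda_N=1$. This is a smooth map on a compact manifold of dimension $(N^2-N-2)+(N-2)=\dim SU(N)-3$. The $\delta$-neighbourhood of $\Sigma$ therefore has volume $O(\delta^3)$.

Outside $\Sigma$ there is a unique choice of eigenphases $\theta_1<\dots<\theta_N<\theta_1+2\pi$ with sum zero, and it is continuous. A propagator avoiding $\Sigma$ thus defines $N$ complex line bundles of eigenvectors over $K$. It is split if these bundles are trivial.

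### B.2. Proof of Theorem 3

Assume (P), and let $\mu$, $V$ and $\epsilon$ be given. By (5) and Fubini's theorem, some $h(\mathbf s)$ avoids $\Sigma$ on an open set of full $\mu$-measure. Partition this set into countably many Borel sets, on each of which $h(\mathbf s)$ has a continuous eigenbasis and $V$ stays within $\epsilon/2$ of a constant in $SU(N)$.

By inner regularity, finitely many of these sets contain compact subsets whose union $K'$ has measure greater than $1-\epsilon$. The subsets are disjoint, so (P) and (S) hold on $K'$. The constants define a continuous target on $K'$ that is homotopic to $I$. Theorem 2, applied on $K'$ with accuracy $\epsilon/2$, gives controllability in measure.

Next assume controllability in measure, and let $V$ be continuous. The functions $\sum_ip_i\|U_i(\cdot)-V(\cdot)\|$ form a convex subset of $C(K,\mathbb R)$. Suppose it misses the open convex set $\{\varphi:\max\varphi<\epsilon\}$. The Hahn–Banach and Riesz theorems then give a nonzero signed measure $\mu$ such that

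$$\int\varphi\,d\mu\le\int\|U-V\|\,d\mu$$

for all such $\varphi$ and all propagators $U$. The left side is bounded above only if $\mu$ is positive, so we may normalize $\mu$ to a probability measure. Then $\int\|U-V\|\,d\mu\ge\epsilon$ for every pulse, contradicting controllability in measure. Hence the ensemble is controllable by random pulses.

Finally, assume controllability by random pulses. For any $x,y$ and any continuous target, some $U_i$ has errors at $x$ and $y$ that sum to less than $2\epsilon$. This is the density property used in Sec. A.1, and (P) follows. ∎

### B.3. Proof of Theorem 4

By Theorem 2 it suffices to derive (S) from (P).

**(a)** For small $t>0$, the map $e^{tA_{\mathbf f}}$ is split. Since $A_{\mathbf f}$ is a convex combination of admissible generators, the Trotter formula puts this map in $\mathcal R$. By (F1), a nearby propagator is split.

**(b)** We may take $K\subset\mathbb R^2$. The maps $h(\mathbf s,\cdot)$ have a common Lipschitz constant $L$. Cover the pieces of $K$ by $O(\delta^{-2})$ subsets of diameter at most $\delta$, and pick a point $x_i$ in each.

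If $h(\mathbf s,x)\in\Sigma$ for some $x$, then some $h(\mathbf s,x_i)$ lies within $L\delta$ of $\Sigma$. By (5), the set of such $\mathbf s$ has measure $O(\delta^{-2}\delta^3)$. Letting $\delta\to0$ shows that almost every $h(\mathbf s)$ avoids $\Sigma$ on all of $K$.

Every complex line bundle over a compact planar set is trivial. Indeed, it extends to a polygonal neighbourhood, which is homotopy equivalent to a graph, and complex line bundles over graphs are trivial. Hence almost every $h(\mathbf s)$ is split.

**(c)** By (5) and countability, almost every $h(\mathbf s)$ avoids $\Sigma$ on all of $K$. A countable compact metric space has finite partitions into arbitrarily small sets that are both open and closed. Every line bundle over it is therefore trivial, and (S) follows. ∎
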